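\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\amb}{\mathsf{amb}}
\newcommand{\loc}{\mathsf{loc}}
\newcommand{\err}{\mathsf{err}}
\newcommand{\dist}{\mathsf{dist}}

\title{Recovering Random Points from Their $k$NN-Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be the directed, unweighted $k$NN-graph of $n$ random points drawn from a continuous positive density on a convex body in $\R^d$, where $d\ge2$. \emph{Local ordinal embedding} estimates the points, up to a similarity, by an arbitrary point set whose $k$NN-graph is $G$. This is known to be consistent when $k\gg(n^2\log^dn)^{1/(d+2)}$ [Terada and von Luxburg, ICML 2014]. It has been open how far $k$ can be lowered, and in particular whether $k\gg\log n$ is enough. We show that the threshold is $n^{1/(d+1)}$, up to logarithmic factors. With high probability:
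\begin{itemize}
\item If $k\le n^{1/(d+1)}/\log^6n$, then $G$ has realizations far from every similar copy of the sample. In fact, any fixed conformal image of the sample is within $o(1)$ of a realization.
\item If $(n\log^dn)^{1/(d+1)}\ll k\ll n$, then every realization of $G$ is, after a similarity, uniformly within $o(1)$ of the sample.
\end{itemize}
\end{abstract}

\section{Introduction}

The \emph{$k$NN-graph} of points $x_1,\dots,x_n\in\R^d$ has an edge from $i$ to $j$ whenever $x_j$ is among the $k$ points nearest to $x_i$. A \emph{realization} of this graph is any tuple $y_1,\dots,y_n\in\R^d$ with the same $k$NN-graph. Rotating, reflecting, translating or scaling a realization gives another one. We ask whether, for a large random sample, these are essentially the only realizations. How large must $k$ be for the graph to determine the points?

The question belongs to \emph{ordinal embedding}, which goes back to Shepard~\cite{shepard}. When all comparisons between distances are known, Kleindessner and von Luxburg~\cite{kvl} proved that a sample is asymptotically determined up to a similarity. Convergence rates were given by Arias-Castro~\cite{ac} and by Ellenberg and Jain~\cite{ej}.

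A $k$NN-graph carries much less information. It looks alike in dense and in sparse regions, and its shortest paths measure a conformally distorted metric~\cite{avl}. Von Luxburg and Alamgir~\cite{vla} proposed to recover the missing local scale by integrating small asymmetries of the neighborhoods. Terada and von Luxburg~\cite{tvl} then showed, under smoothness assumptions, that all realizations approach similar copies of the sample when
\[
k\gg (n^2\log^dn)^{1/(d+2)} .
\]
Hashimoto, Sun and Jaakkola~\cite{hsj} analyzed a random-walk estimator in the same range. Arias-Castro~\cite{ac} obtained consistency for $k\gg\sqrt{n\log n}$ in a richer model, which also reveals comparisons between short distances. The experiments in~\cite{tvl,hsj} succeed with $k$ of order $\log n$, so it was unclear whether polynomially many neighbors are needed at all. To our knowledge, these sufficient conditions have not been improved, and for $d\ge2$ no polynomial lower bound on $k$ was known. The difficulty does not arise for geometric graphs with one fixed radius~\cite{ddhm}, where the scale is the same everywhere.

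Our starting point is the work of Schibler, Suri and Xue~\cite{ssx} on a different problem, that of finding some realization of a given graph. In the manner of Lipton and Tarjan~\cite{lt}, they split the graph into small pieces, realize each piece on its own, and place the pieces independently. The price is a small fraction of the edges. We split the \emph{constraints} instead, and cut only those that hold with room to spare. The pieces can then be moved, turned and rescaled independently without losing any edge, which lets us bend the whole sample. The second half of the paper shows that, up to logarithmic factors in $k$, the sample becomes rigid as soon as this construction stops working.

\subsection{Main results}

We measure how well the graph determines a sample $X=(x_1,\dots,x_n)$ by its \emph{ambiguity}
\[
\amb(X)=\sup_{y}\ \inf_{T}\ \max_i|Ty_i-x_i|,
\]
where $y$ ranges over the realizations in $\R^d$ and $T$ over the similarities. The following statements hold with high probability for each fixed $d\ge2$.

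\begin{enumerate}
\item If $1\le k\le n^{1/(d+1)}/\log^6n$, then $\amb(X)$ is at least a positive constant (Theorem~\ref{thm-lower}). Thus local ordinal embedding is inconsistent for $k=\log n$, and far beyond.
\item If $(n\log^dn)^{1/(d+1)}\ll k\ll n$, then $\amb(X)=o(1)$ (Theorem~\ref{thm-upper}). In the plane, this lowers the exponent of $n$ from $1/2$ to $1/3$. The density need only be continuous and positive, and the boundary need not be smooth.
\end{enumerate}

The two theorems are quantitative. For all $k\le n^{2/(d+2)}$ they give
\[
\amb(X)=\min\{1,\ n^{1/d}/k^{1+1/d}\}\quad\text{up to a factor $\log^{O(1)}n$.}
\]
We also show that for $d\ge3$ and $\log n\ll k\ll n$, M\"obius transformations account for all the ambiguity away from the boundary (Theorem~\ref{thm-mobius}).

\subsection{Basic definitions}

Fix $d\ge2$, a compact convex set $\Omega\subset\R^d$ with nonempty interior, and a probability measure $\mu$ on $\Omega$ with a continuous positive density $p$. The points $x_1,\dots,x_n$ are independent with law $\mu$, and $G$ is their $k$NN-graph. We always assume that $1\le k=o(n)$ and that $n$ is large. Put
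\[
m=\max\{k,\log n\},\qquad s=(m/n)^{1/d}.
\]
The letters $c,C$ and the $O(\cdot)$ notation stand for positive constants that depend on $d,\Omega,p$ and may change between occurrences. ``With high probability'' means with probability tending to $1$.

We write $i\to j$ for an edge of $G$. A \emph{constraint} is a triple $(i,j,l)$ of distinct indices with $i\to j$ and $i\not\to l$. Distinct points $y_1,\dots,y_n\in\R^d$ form a \emph{realization} if $|y_i-y_j|<|y_i-y_l|$ for every constraint. Let $r_i$ and $R_i$ be the distances from $x_i$ and from $y_i$ to their $k$th nearest neighbors. For $j\ne i$ we have
\[
i\to j\iff|x_i-x_j|\le r_i\iff|y_i-y_j|\le R_i .
\]
A \emph{similarity} $T$ is an isometry composed with a scaling by a factor $\gamma_T>0$.

We write $B(x,t)$ for a closed ball, $|E|$ for the volume of a set $E\subset\R^d$, and $N(E)$ for the number of sample points in $E$. Let $\sigma$ be the uniform probability measure on the unit sphere. Since $\Omega$ contains the convex hull of any of its points with a fixed ball,
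\begin{equation}\label{eq-cone}
\sigma\{\psi: x+t\psi\in\Omega\}\ge c\qquad\text{for $x\in\Omega$ and $0<t\le c$.}
\end{equation}
In particular, $ct^d\le\mu(B(x,t))\le Ct^d$ for such $x$ and $t$.

A \emph{cell} is an intersection of at most three sets, each of which is a ball, a halfspace, or the complement of one (open or closed). An \emph{$M$-set} is a cell with at most $M-1$ cells removed.

\begin{lemma}\label{lem-typical}
With high probability, the pairwise distances in the sample are distinct, and for every $M\ge1$ and every $M$-set $E$,
\begin{equation}\label{eq-typ}
|N(E)-n\mu(E)|\le C\sqrt{n\mu(E)\,M\log n}+CM\log n .
\end{equation}
\end{lemma}
\begin{proof}
We use the Vapnik--Chervonenkis inequalities for relative deviations~\cite[Theorem 5.1]{bbl}. Suppose that a family of sets has at most $P$ traces on any $2n$ points. Then, except with probability $8Pe^{-t/4}$, every member $E$ satisfies $n\mu(E)-N(E)\le\sqrt{tn\mu(E)}$ and $N(E)-n\mu(E)\le\sqrt{tN(E)}$. Balls and halfspaces have VC-dimension $d+1$, so $M$-sets have $n^{O(M)}$ traces. Take $t=CM\log n$ and sum over $M$.
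\end{proof}

We call such a sample \emph{typical}. It satisfies
\[
\tfrac12n\mu(E)-CM\log n\le N(E)\le2n\mu(E)+CM\log n .
\]
Hence there are constants $c_0\le1\le C_0$ and $C_1\ge1$ such that $r_i\le C_0s$ for all $i$, and also $r_i>c_0s$ for all $i$ if $k\ge C_1\log n$.

\section{Bending a realization below the threshold}\label{sec-lower}

A smooth conformal map distorts comparisons between distances of order $s$ by only $O(s^2)$. Near the $k$th neighbor of a point, consecutive distances typically differ by about $s/k$. So when $ks$ is small, the map preserves most constraints, though not all of them.

The construction has two steps. In Section~\ref{sec-split} we show that the endangered constraints fall into pieces of small diameter. In Section~\ref{sec-assemble} we move each piece by a similarity of its own.

\subsection{Splitting the constraints into small pieces}\label{sec-split}

Put $w=s/m$. For $j\ne i$, we say that $j$ is \emph{marginal for} $i$ if $\bigl||x_i-x_j|-r_i\bigr|\le9w$.

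\begin{lemma}\label{lem-degree}
There is $L=O(\log n)$ such that, with high probability, each index has at most $L$ marginal indices and is marginal for at most $L$ indices.
\end{lemma}
\begin{proof}
Suppose that the sample is typical. If $k<C_1\log n$, then the ball of radius $C_0s+9w$ about a sample point contains $O(\log n)$ sample points, and we are done. So let $k\ge C_1\log n$, which gives $m=k$.

The points marginal for $i$ lie in a spherical shell of measure $O(s^{d-1}w)=O(1/n)$. By~\eqref{eq-typ} there are $O(\log n)$ of them, which is the first claim. It also follows that if $j$ is marginal for $i$, then
\begin{equation}\label{eq-marg}
c_0s/2\le|x_i-x_j|\le2C_0s\quad\text{and}\quad N\bigl(B(x_i,|x_i-x_j|)\bigr)=k+O(\log n).
\end{equation}

For the second claim, fix $j$ and a set $S$ of $t=\lceil\log n\rceil$ other indices. Let $Y$ be the set of all $x\in\Omega$ such that $c_0s/2\le|x-x_j|\le2C_0s$ and the number of $h\notin S$ with $x_h\in B(x,|x-x_j|)$ is within $C_2\log n$ of $k$. The set $Y$ depends only on the points indexed outside $S$. For a suitable constant $C_2$, \eqref{eq-marg} shows that $x_i\in Y$ whenever $j$ is marginal for $i$.

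We next bound $\mu(Y)$ for a typical sample. Fix a unit vector $\theta$. The balls $B_v=B(x_j+v\theta,v)$ increase with $v$. Suppose that $u<u'$ and that the centers of $B_u$ and $B_{u'}$ lie in $Y$. Then $B_{u'}\setminus B_u$ contains $O(\log n)$ sample points, so its measure is $O(\log n/n)$.

On the other hand, for $v\in[u,u']$ the center of $B_v$ lies in $\Omega$ by convexity. The boundary of $B_v$ moves outward with speed $1+\psi\cdot\theta$ at the point with normal $\psi$. This speed is bounded below outside any fixed cap around $-\theta$. By~\eqref{eq-cone}, the measure $\mu(B_v)$ therefore grows at rate at least $cs^{d-1}$. Hence $u'-u=O(\log n/(ns^{d-1}))$. Integrating in polar coordinates about $x_j$ gives $\mu(Y)\le C_3\log n/n$ for a constant $C_3$.

Now condition on the points indexed outside $S$. The probability that $\mu(Y)\le C_3\log n/n$ and that $x_i\in Y$ for all $i\in S$ is at most $(C_3\log n/n)^t$. If $j$ is marginal for at least $L$ indices and the sample is typical, then this event occurs for at least $\binom Lt$ sets $S$. By Markov's inequality, this has probability at most
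\[
\binom nt\Bigl(\frac{C_3\log n}{n}\Bigr)^t\Big/\binom Lt\le\Bigl(\frac{C_3\log n}{L-t}\Bigr)^t\le n^{-2}
\]
when $L\ge t+e^2C_3\log n$. A union bound over $j$ finishes the proof.
\end{proof}

Given $\Delta>0$, call a constraint $(i,j,l)$ \emph{tight} if $|x_i-x_l|-|x_i-x_j|\le\Delta$. The \emph{pieces} are the connected components of the hypergraph on $\{1,\dots,n\}$ whose edges are the tight constraints. Single indices count as pieces.

\begin{lemma}\label{lem-pieces}
If $\Delta\le cw/\log^4n$, then with high probability the points of each piece form a set of diameter at most $Cs\log n$. The constant $C$ does not depend on $\Delta$.
\end{lemma}
\begin{proof}
We reveal the sample in two rounds. Take a maximal $w$-separated subset of $\Omega$, and let $\hat x_i$ be its point nearest to $x_i$, so that $|x_i-\hat x_i|\le w$. Each Voronoi region of this subset has measure at least $cw^d$. So, given all the $\hat x_i$, the points $x_i$ are independent, and $x_i$ has density $O(w^{-d})$ on $B(\hat x_i,w)$.

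Let $\hat r_i$ be the $k$th smallest of the numbers $|\hat x_i-\hat x_j|$ with $j\ne i$. Then $|\hat r_i-r_i|\le2w$. Call a triple $(i,j,l)$ of distinct indices a \emph{candidate} if $|\hat x_i-\hat x_j|$ and $|\hat x_i-\hat x_l|$ are both within $5w$ of $\hat r_i$.

In a tight constraint both true distances are within $\Delta\le w$ of $r_i$, so every tight constraint is a candidate. In a candidate, both $j$ and $l$ are marginal for $i$. By Lemma~\ref{lem-degree}, with high probability each index lies in at most $3L^2$ candidates. This event depends only on the $\hat x_i$, and we condition on values for which it holds.

Call a candidate $(i,j,l)$ \emph{open} if $\bigl||x_i-x_l|-|x_i-x_j|\bigr|\le\Delta$. Given $x_i$ and $x_j$, this confines $x_l$ to a shell of thickness at most $2\Delta$. Such a shell meets $B(\hat x_l,w)$ in volume $O(\Delta w^{d-1})$. Thus each candidate is open with probability at most $C\Delta/w$, and pairwise disjoint candidates are open independently.

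Put $q=\lceil\log n\rceil$. Suppose that a shortest chain of tight constraints joining two indices has at least $2q$ members. Its first $2q$ members are open candidates, consecutive members intersect, and the odd-numbered members are pairwise disjoint. The expected number of such sequences is at most
\[
n(9L^2)^{2q}(C\Delta/w)^q\le ne^{-2q}\le1/n,
\]
provided that the constant $c$ in the statement is small. Finally, in a typical sample each tight constraint spans a set of diameter $O(s)$.
\end{proof}

\subsection{Assembling the realization}\label{sec-assemble}

A $C^2$ map $\phi$ from a neighborhood of $\Omega$ to $\R^d$ is \emph{conformal} if each derivative $D\phi(x)$ is a positive multiple of an orthogonal matrix. We call it \emph{$(K,\lambda)$-conformal} if, in addition, it is $K$-bi-Lipschitz on $\Omega$ and $\|D^2\phi\|\le\lambda$ on $\Omega$. In the next lemma, constants may also depend on $K$.

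\begin{lemma}\label{lem-assemble}
Fix $K\ge1$, and let $\lambda=\lambda(n)>0$ satisfy $\lambda ms\log^6n\le c$. With high probability, for every $(K,\lambda)$-conformal map $\phi$ there is a realization $y$ of $G$ with
\[
\max_i|y_i-\phi(x_i)|\le C\lambda s^2\log^2n .
\]
\end{lemma}
\begin{proof}
Take $\Delta=C_4\lambda s^2\log^2n$, with $C_4$ chosen below. Since $\Delta/w=C_4\lambda ms\log^2n$, Lemma~\ref{lem-pieces} applies if $c$ is small in terms of $C_4$. Suppose that its conclusion holds and that the sample is typical.

For each piece $P$, pick one of its points $z_P$ and define
\[
T_P(x)=\phi(z_P)+D\phi(z_P)(x-z_P),\qquad y_i=T_P(x_i)\quad(i\in P).
\]
The map $T_P$ is a similarity. By Taylor's theorem,
\[
|y_i-\phi(x_i)|\le\alpha:=C\lambda s^2\log^2n ,
\]
where $C$ does not depend on $C_4$. Note that $\alpha=o(s)$.

Consider a constraint $(i,j,l)$, and recall that $|x_i-x_j|\le C_0s$. There are three cases.
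\begin{enumerate}
\item The constraint is tight. Then its three points are moved by the same similarity, so it is preserved.
\item It is not tight, and $|x_i-x_l|\le2K^2C_0s$. Expand $\phi$ about $x_i$. Its derivative there scales all lengths by one factor, which is at least $1/K$. Hence
\[
|y_i-y_l|-|y_i-y_j|\ge\Delta/K-O(\lambda s^2)-4\alpha,
\]
which is positive if $C_4$ is large.
\item We have $|x_i-x_l|>2K^2C_0s$. Then $|y_i-y_l|-|y_i-y_j|\ge2KC_0s-KC_0s-4\alpha>0$.
\end{enumerate}
All constraints hold strictly, so an arbitrarily small perturbation also makes the $y_i$ distinct.
\end{proof}

\begin{theorem}\label{thm-lower}
If $s\log n\to0$, then with high probability
\[
\amb(X)\ge c\min\Bigl\{1,\frac1{ms\log^6n}\Bigr\}.
\]
If $k\le n^{1/(d+1)}/\log^6n$, then with high probability $\amb(X)\ge c$, and for any fixed bi-Lipschitz conformal map $\phi$ there is a realization with $\max_i|y_i-\phi(x_i)|=o(1)$.
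\end{theorem}
\begin{proof}
Translate so that $B(0,2b)\subset\Omega$ for some $b>0$, and fix a unit vector $v$. Let $\lambda=c\min\{1,1/(ms\log^6n)\}$, with $c$ so small that $\lambda|x|\le1/2$ on $\Omega$. Let $\phi$ be the inversion in the sphere with center $v/\lambda$ and radius $1/\lambda$. Then
\[
|\phi(x)-\phi(x')|=\frac{|x-x'|}{|v-\lambda x|\,|v-\lambda x'|},
\]
and $\phi$ is $(4,O(\lambda))$-conformal. For small $c$, Lemma~\ref{lem-assemble} gives a realization $y$ within $o(\lambda)$ of the points $\phi(x_i)$.

Choose sample points $x_i,x_j,x_l$ within $b/10$ of $0$, $bv$ and $-bv$, respectively. Then
\[
\frac{|\phi(x_i)-\phi(x_j)|}{|\phi(x_i)-\phi(x_l)|}
=\frac{|x_i-x_j|}{|x_i-x_l|}\cdot\frac{|v-\lambda x_l|}{|v-\lambda x_j|}
\ge(1+\lambda b)\frac{|x_i-x_j|}{|x_i-x_l|}.
\]
The corresponding ratio for $y$ differs from the left side by $o(\lambda)$, and similarities do not change it. So every similarity $T$ has $\max_h|Ty_h-x_h|\ge c\lambda$.

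If $k\le n^{1/(d+1)}/\log^6n$, then $ms\log^6n\to0$. The remaining claims follow from the first one and from Lemma~\ref{lem-assemble} with a constant $\lambda$.
\end{proof}

\section{Rigidity above the threshold}\label{sec-upper}

From now on $k/\log n\to\infty$, so $m=k$, and the sample is typical. No further probability is needed.

Our goal is to show that in each ball of radius $s$ away from the boundary, every realization agrees with a similarity up to a relative error $O(\log n/k)$. Crossing $\Omega$ takes $O(1/s)$ such balls, so the total error will be $O(\log n/(ks))$. Counting points in regions gives only a relative precision of about $k^{-1/2}$, and chaining that precision leads to the earlier exponent $2/(d+2)$. To gain the second factor $k^{-1/2}$, we use individual pairs whose distance is very close to $r_i$.

We argue by blow-up and linearization, a standard scheme in regularity theory. Section~\ref{sec-coarse} obtains a local error $o(1)$, and Section~\ref{sec-ties} finds the pairs. Section~\ref{sec-patch} uses them to sharpen the error, and Section~\ref{sec-global} joins the local similarities.

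\subsection{Coarse rigidity}\label{sec-coarse}

A \emph{blow-up} is a sequence of typical samples with $k/\log n\to\infty$ and $k/n\to0$, each given with a realization and a point $z\in\Omega$, such that $\dist(z,\partial\Omega)/s\to\infty$. Define $\bar r(x)$ by $n\mu(B(x,\bar r(x)))=k$. In a blow-up we translate $z$ to the origin and rescale so that $\bar r(z)=1$. In these units, $s$ lies between two positive constants.

Let $v_d$ be the volume of the unit ball. For a set $I$ of indices, put $\nu_I=(v_d/k)\sum_{i\in I}\delta_{x_i}$. The following facts hold on every fixed bounded set.
\begin{itemize}
\item[(B1)] The density of $(v_d/k)\,n\mu$ tends uniformly to $1$, and $\nu_{\{1,\dots,n\}}$ tends weakly to Lebesgue measure.
\item[(B2)] We have $r_i\to1$ uniformly, and $|r_i-r_j|\le\frac14|x_i-x_j|+C\sqrt{\log n/k}$.
\end{itemize}
Fact (B1) follows from the uniform continuity of $p$ and from~\eqref{eq-typ} for balls. For (B2), note that $N(B(x_i,r_i))=k+1$, so~\eqref{eq-typ} gives $|r_i-\bar r(x_i)|=O(\sqrt{\log n/k})$. Implicit differentiation gives
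\[
\nabla\bar r(x)=-\int p(x+\bar r\psi)\,\psi\,d\sigma(\psi)\Big/\int p(x+\bar r\psi)\,d\sigma(\psi),
\]
which tends to $0$ because $p$ is asymptotically constant.

We use the Beckman--Quarles theorem~\cite{bq}: for $d\ge2$, every map from $\R^d$ to $\R^d$ that preserves the distance $1$ is an isometry.

\begin{lemma}\label{lem-coarse}
In any blow-up, after passing to a subsequence and applying similarities to the realizations, we have $y_i-x_i\to0$ and $R_i\to1$ uniformly for $x_i$ in bounded sets.
\end{lemma}
\begin{proof}
Suppose that $0.4\le|x_i-x_j|\le0.8$. Since the sample becomes dense, some $l$ has $|x_l-x_j|<0.9$ and $|x_l-x_i|>1.1$. Then $j\to i$, $j\to l$ and $i\not\to l$, so
\[
R_i<|y_i-y_l|\le2R_j .
\]
Any two sample points in a bounded set are joined by boundedly many such steps. Normalize so that $y_i=0$ and $R_i=1$ at the sample point nearest the origin. Then $y_i$, $R_i$ and $1/R_i$ are bounded for $x_i$ in any bounded set.

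Pass to a subsequence along which the sets $\{(x_i,y_i,R_i)\}$ converge, in the Kuratowski sense, to a closed set $Z$. Its fibers $Z(x)$ are nonempty and locally bounded. For $(y,R)\in Z(x)$ and $(y',R')\in Z(x')$, we have
\begin{equation}\label{eq-Z}
\begin{aligned}
|x-x'|<1&\ \Longrightarrow\ |y-y'|\le\min\{R,R'\},\\
|x-x'|>1&\ \Longrightarrow\ |y-y'|\ge\max\{R,R'\}.
\end{aligned}
\end{equation}

For each rational point $q$, the function $x\mapsto\dist(q,Z(x))$ is lower semicontinuous, and hence continuous at a residual set of points (compare~\cite{fort}). Let $\Gamma$ be the intersection of these residual sets. If $x\in\Gamma$, then every element of $Z(x)$ is a limit of elements of the fibers along any sequence tending to $x$. Let $|x-x'|=1$, and approach $x$ from inside and from outside $B(x',1)$. Then~\eqref{eq-Z} gives
\begin{equation}\label{eq-unit}
|y-y'|=R=R'\qquad\text{for all $(y,R)\in Z(x)$ and $(y',R')\in Z(x')$.}
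\end{equation}

By Baire's theorem, there is an ultrafilter $\mathcal U$ on $\R^d$ containing all residual sets and all neighborhoods of $0$. Choose any $\zeta(x)\in Z(x)$ for each $x$, and put
\[
(\Phi(x),R(x))=\lim_{t\to\mathcal U}\zeta(x+t).
\]
The limit exists by local boundedness, and it lies in $Z(x)$ because $Z$ is closed. For each $x$, the set $\{t:x+t\in\Gamma\}$ belongs to $\mathcal U$. So~\eqref{eq-unit} gives $|\Phi(x)-\Phi(x')|=R(x)=R(x')$ whenever $|x-x'|=1$. Any two points are joined by unit steps, so $R$ is a positive constant. By the Beckman--Quarles theorem, $\Phi$ is a similarity with ratio $R$.

Apply $\Phi^{-1}$ to the realizations, so that $(x,1)\in Z(x)$ for all $x$. Let $(y,R)\in Z(x)$ be arbitrary. By~\eqref{eq-Z}, $y$ is within distance $1$ of every point in the open unit ball about $x$, so $y=x$. Letting $|x'-x|$ tend to $1$ from both sides gives $R=1$. Thus every fiber is $\{(x,1)\}$, and the lemma follows.
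\end{proof}

\subsection{Finding pairs near the boundary of a neighborhood}\label{sec-ties}

Consider a blow-up, and let $\eta\to0$ with $\eta k/\log n\to\infty$. A pair $(i,j)$ is \emph{inner} if $r_i-\eta\le|x_i-x_j|\le r_i$. It is \emph{outer} if $r_i<|x_i-x_j|\le r_i+\eta$.

These pairs form a sparse graph. Nevertheless, any two large sets in suitable positions are joined by one, even if the sets are chosen after seeing the sample. The first half of the proof is an $L^2$ overlap estimate of the kind used for Kakeya problems~\cite{cordoba}.

\begin{lemma}\label{lem-mix}
Let $I$ and $J$ be sets of indices, depending on $n$, whose points lie in two fixed balls of radius $1/4$. Suppose that $\nu_I\to f\,dx$ and $\nu_J\to g\,dx$ weakly, and that $\int g\cdot(f*\sigma)\,dx>0$. Then, for all large $n$, the set $I\times J$ contains an inner pair and an outer pair.
\end{lemma}
\begin{proof}
We treat inner pairs; the proof for outer pairs is the same. By (B1), $0\le f,g\le1$. Put
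\[
S_i=\{x:r_i-\eta\le|x-x_i|\le r_i\},\qquad F=\frac{v_d}k\sum_{i\in I}\frac{\mathbf 1_{S_i}}{|S_i|}.
\]
Since $r_i\to1$ and $\eta\to0$, we have $F\,dx\to(f*\sigma)\,dx$ weakly. We first show that $F\to f*\sigma$ in $L^2$. We have
\[
\|F\|_2^2=(v_d/k)^2\sum_{i,i'\in I}\Lambda_{ii'},\qquad
\Lambda_{ii'}=\frac{|S_i\cap S_{i'}|}{|S_i|\,|S_{i'}|}=O(1/\eta).
\]
Write $t=|x_i-x_{i'}|\le1/2$. In terms of the distances $u,u'$ to the two centers, the volume element is
\begin{equation}\label{eq-bipolar}
a_d\,h^{d-3}\,\frac{uu'}t\,du\,du' .
\end{equation}
Here $a_d$ is the area of the unit $(d-2)$-sphere, with $a_2=2$, and $h$ is the height over the side $t$ of the triangle with sides $t,u,u'$. Put $\tau=4(C\sqrt{\log n/k}+\eta)$, with $C\ge1$ as in (B2), and fix a small $t_0>0$. We split the pairs into three ranges.
\begin{enumerate}
\item Pairs with $t<\tau$, including $i=i'$. By~\eqref{eq-typ} there are $O(k(k\tau^d+\log n))$ of them. They contribute $O((\tau^2+\log n/k)/\eta)=o(1)$ to $\|F\|_2^2$.
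\item Pairs with $\tau\le t<t_0$. By (B2), the distances $u,u'$ allowed by the two shells satisfy $|u-u'|\le t/2$. The foot of the height is then within $1/2+o(1)$ of the midpoint of the centers. So $1/2\le h\le2$, and $\Lambda_{ii'}=O(1/t)$. For $t\ge\tau$, a ball of radius $2t$ contains $O(kt^d+\log n)=O(kt^2)$ sample points. Summing over dyadic ranges of $t$, these pairs contribute $O(t_0)$.
\item Pairs with $t\ge t_0$. By~\eqref{eq-bipolar}, $\Lambda_{ii'}-\kappa(x_i-x_{i'})\to0$ uniformly, where $\kappa$ is the density of $\sigma*\sigma$. This density is continuous in the range considered.
\end{enumerate}
Letting $t_0\to0$, we get
\[
\|F\|_2^2\to\iint f(x)f(x')\kappa(x-x')\,dx\,dx'=\|f*\sigma\|_2^2 .
\]
Weak convergence and convergence of the norms imply convergence in $L^2$.

Choose $\beta>0$ such that $g$ has positive integral over $A=\{f*\sigma>2\beta\}$. By Lebesgue's differentiation theorem, there are $b>0$ and a ball $B$ with
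\[
\int_Bg\ge b|B|\qquad\text{and}\qquad|B\setminus A|\le b|B|/10 .
\]
Outside a set of volume $o(1)$, every point of $B\cap A$ has $F\ge\beta$, and therefore lies in at least $c\beta\eta k$ of the shells $S_i$ with $i\in I$.

Keep each shell independently with probability $1/\sqrt{\eta k\log n}$. Each of these points remains covered with probability $1-o(1)$, and the expected number of shells kept is $o(k/\log n)$. Hence some $M=o(k/\log n)$ shells cover all of $B\cap A$ except for a set of volume $o(1)$.

Let $E$ be the part of $B$ that these shells miss. It is an $(M+1)$-set, so~\eqref{eq-typ} and (B1) give
\[
(v_d/k)N(E)\le2|E|+o(1)\le b|B|/5+o(1).
\]
But $\nu_J(B)\ge b|B|-o(1)$. So some $x_j$ with $j\in J$ lies in some $S_i$ with $i\in I$.
\end{proof}

\subsection{Sharp rigidity of a patch}\label{sec-patch}

We first solve the linearized problem. Below, ``almost every $(x,\theta)$'' refers to the product of Lebesgue measure and $\sigma$. This measure is invariant under the \emph{swap} $(x,\theta)\mapsto(x+\theta,-\theta)$.

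\begin{lemma}\label{lem-linear}
Let $q,\rho:\R^d\to\R$ and $u:\R^d\to\R^d$ be measurable.
\begin{enumerate}
\item If $q(x+\theta)=q(x)$ for almost every $(x,\theta)$, then $q$ is constant almost everywhere.
\item If $\theta\cdot(u(x+\theta)-u(x))=\rho(x)$ for almost every $(x,\theta)$, then almost everywhere $\rho$ is constant and $u(x)=\rho x+Wx+b$, for a skew-symmetric matrix $W$ and a vector $b$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first part, replace $q$ by $\arctan q$ and mollify. Each mollification is continuous and invariant under all unit steps, so it is constant.

For the second part, the swap gives $\rho(x+\theta)=\rho(x)$, so $\rho$ is constant. Subtracting $\rho x$ from $u$, we may assume that
\begin{equation}\label{eq-lin}
\theta\cdot(u(x+\theta)-u(x))=0 .
\end{equation}

We claim that $u$ is essentially bounded on any ball $B$. Choose independent uniform unit vectors $\theta_a$ and $\theta_{ab}$ for $1\le a,b\le d$. With probability at least $3/4$, each of the $d+1$ frames $(\theta_a)_a$ and $(\theta_{ab})_b$ has least singular value at least $c$. The measure $\sigma*\sigma$ is absolutely continuous with bounded support. So there is a number $t$ such that, for every $x\in B$, with probability at least $3/4$ we have $|u(x+\theta_a+\theta_{ab})|\le t$ for all $a,b$. For almost every $x$, equation~\eqref{eq-lin} holds almost surely on all the steps from $x$ to $x+\theta_a$ and from $x+\theta_a$ to $x+\theta_a+\theta_{ab}$. Solving these equations gives $|u(x+\theta_a)|=O(t)$, and then $|u(x)|=O(t)$. This proves the claim.

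We can therefore mollify. The maps $Wx+b$ form a finite-dimensional space, so it is enough to treat a smooth $u$ that satisfies~\eqref{eq-lin} everywhere. Fix $x$, and put $A=Du(x)$ and $Q(\xi)=\xi\cdot A\xi$.

Hold the point $x+\theta$ fixed, and differentiate~\eqref{eq-lin} as $\theta$ moves in a direction $\psi\perp\theta$. This gives $\psi\cdot(u(x+\theta)-u(x))+\theta\cdot A\psi=0$. Together with~\eqref{eq-lin}, it yields
\[
u(x+\theta)-u(x)=-A^{\mathsf T}\theta+Q(\theta)\theta .
\]
If $\theta\cdot\theta'=1/2$, then $x+\theta$ and $x+\theta'$ are at distance $1$. For this pair, \eqref{eq-lin} becomes
\[
Q(\theta-\theta')=\tfrac12\bigl(Q(\theta)+Q(\theta')\bigr).
\]
So, on the three side directions of any equilateral triangle, each value of $Q$ is the mean of the other two, and the three values are equal. They determine $Q$ on the plane of the triangle. Hence $Q$ is constant on the unit sphere, and the symmetric part of $Du(x)$ is a scalar matrix $\alpha(x)\mathrm{Id}$.

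Differentiating~\eqref{eq-lin} with respect to $x$ in the direction $\theta$ gives $\alpha(x+\theta)=\alpha(x)$, so $\alpha$ is constant. The left side of~\eqref{eq-lin} then equals $\alpha$, so $\alpha=0$. Thus $\partial_au_b=-\partial_bu_a$ everywhere. The array $\partial_c\partial_au_b$ is symmetric in $c,a$ and antisymmetric in $a,b$, so it vanishes. Hence $u(x)=Wx+b$.
\end{proof}

The \emph{patch} at a point $z$ with $B(z,s)\subset\Omega$ is the set of indices $i$ with $x_i\in B(z,s)$. It has between $ck$ and $Ck$ members. For a similarity $T$, put
\[
\err_T(i)=|Ty_i-x_i|+|\gamma_TR_i-r_i| .
\]
Let $\loc(z)$ be the infimum of all $\eps$ such that, for some $T$, at least nine tenths of the patch satisfy $\err_T(i)\le\eps s$.

\begin{lemma}\label{lem-compare}
Let $\eps\le c$, and suppose that $\err_T(i),\err_{T'}(i)\le\eps s$ for at least half of the patch at $z$. Then $T'T^{-1}$ moves $z$ by $O(\eps s)$, and its linear part is within $O(\eps)$ of the identity.
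\end{lemma}
\begin{proof}
Since $r_i>c_0s$, the radius terms give $\gamma_{T'}/\gamma_T\le2$. Hence the affine map $\Psi=T'T^{-1}-\mathrm{id}$ satisfies $|\Psi(x_i)|\le3\eps s$ on half of the patch. By~\eqref{eq-typ}, a slab of width $cs$ contains less than half of the patch. So each coordinate of $\Psi$ has gradient $O(\eps)$, and both claims follow.
\end{proof}

The next lemma is the main step of this section.

\begin{lemma}\label{lem-patch}
There is a constant $H\ge1$ with the following property. If $H\log n\le k\le n/H$, the sample is typical and $\dist(z,\partial\Omega)\ge Hs$, then every realization has $\loc(z)<H\log n/k$.
\end{lemma}
\begin{proof}
Otherwise, counterexamples with $H\to\infty$ form a blow-up in which $\eps:=\loc(z)$ satisfies $\eps k/\log n\to\infty$. By Lemma~\ref{lem-coarse}, we may assume that $\eps\to0$.

Apply to $y$ a similarity that achieves error $2\eps s$ on nine tenths of the patch. By Lemma~\ref{lem-compare}, it differs from the similarity of Lemma~\ref{lem-coarse} by a map tending to the identity. So we still have $y_i-x_i\to0$ uniformly on bounded sets. Define
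\[
\xi_i=(u_i,\rho_i)=(y_i-x_i,\ R_i-r_i)/\eps,\qquad\eta=\sqrt{\eps\log n/k}.
\]
Then $\eta=o(\eps)$ and $\eta k/\log n\to\infty$.

Let $(i,j)$ be an inner or outer pair in a bounded set, and let $\theta$ be the unit vector from $x_i$ toward $x_j$. Since $\eps u_i$ and $\eps u_j$ tend to $0$,
\[
|y_j-y_i|=|x_j-x_i|+\eps\,\theta\cdot(u_j-u_i)+\eps\cdot o(|u_i|+|u_j|).
\]
The left side is at most $R_i=r_i+\eps\rho_i$ for an inner pair, and it exceeds $R_i$ for an outer pair. Therefore
\begin{equation}\label{eq-onesided}
\theta\cdot(u_j-u_i)-\rho_i\ \begin{cases}\le\phantom{-}o(1+|u_i|+|u_j|)&\text{for inner pairs,}\\ \ge-o(1+|u_i|+|u_j|)&\text{for outer pairs.}\end{cases}
\end{equation}

\emph{Passing to the limit.} The vectors $\xi_i$ need not be bounded or vary continuously with $x_i$, so we take their limit as a Young measure. Let $\Xi$ be the compactification of $\R^{d+1}$ by a sphere of directions at infinity. Along a subsequence, the measures $(v_d/k)\sum_i\delta_{(x_i,\xi_i)}$ converge vaguely on $\R^d\times\Xi$. By (B1), the limit has the form $\pi=dx\,\pi_x(d\xi)$, where each $\pi_x$ is a probability measure. Let $\Pi$ be the measure on quadruples $(x,\xi,x+\theta,\xi')$ given by
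\[
dx\,\sigma(d\theta)\,\pi_x(d\xi)\,\pi_{x+\theta}(d\xi').
\]

Take a quadruple in the support of $\Pi$. Choose small neighborhoods $U$ of $(x,\xi)$ and $U'$ of $(x+\theta,\xi')$ whose boundaries are $\pi$-null. Put
\[
I=\{i:(x_i,\xi_i)\in U\},\qquad J=\{j:(x_j,\xi_j)\in U'\}.
\]
These sets satisfy the hypotheses of Lemma~\ref{lem-mix}, with $\int g\cdot(f*\sigma)=\Pi(U\times U')>0$. Shrinking $U$ and $U'$, we see that the quadruple is a limit of inner pairs and also a limit of outer pairs. By~\eqref{eq-onesided}, two identities hold on the support of $\Pi$.
\begin{itemize}
\item[(a)] If $\xi=(u,\rho)$ and $\xi'=(u',\rho')$ are finite, then $\theta\cdot(u'-u)=\rho$.
\item[(b)] If $\xi$ is the point at infinity in the unit direction $(u,\rho)$ and $\xi'$ is finite, then $\theta\cdot u+\rho=0$.
\end{itemize}
For (b), divide~\eqref{eq-onesided} by $|\xi_i|$ before taking the limit.

\emph{No mass lies at infinity.} Put $q(x)=\pi_x(\R^{d+1})$. For a fixed direction $(u,\rho)$, the vectors $\theta$ allowed by (b) form a $\sigma$-null set. Hence $(1-q(x))\,q(x+\theta)=0$ for almost every $(x,\theta)$. The swap gives $q(x)(1-q(x+\theta))=0$, and subtracting gives $q(x)=q(x+\theta)$. By Lemma~\ref{lem-linear}, $q$ is a constant, which must be $0$ or $1$. The vectors $\xi_i$ are bounded on nine tenths of the patch, so $q=1$.

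\emph{The limit is an infinitesimal similarity.} By (a), for almost every $(x,\theta)$ the function $(u,\rho)\mapsto\theta\cdot u+\rho$ is constant $\pi_x$-almost surely. As $\theta$ ranges over a set of full measure, the vectors $(\theta,1)$ span $\R^{d+1}$. So for almost every $x$, the measure $\pi_x$ is a point mass at some $(u(x),\rho(x))$. Now (a) and Lemma~\ref{lem-linear} show that $\rho$ is constant and that $u(x)=\rho x+Wx+b$ with $W$ skew-symmetric.

It follows that all but $o(k)$ members of the patch satisfy
\[
u_i=\rho x_i+Wx_i+b+o(1),\qquad\rho_i=\rho+o(1).
\]
The similarity $T(y)=e^{-\eps\rho}e^{-\eps W}y-\eps b$ has $\err_T(i)=o(\eps)$ for all these members. This contradicts $\loc(z)=\eps$.
\end{proof}

\subsection{Joining the patches}\label{sec-global}

Fix a realization $y$, and put
\[
\eps=H\log n/k,\qquad\Omega'=\{z\in\Omega:\dist(z,\partial\Omega)\ge Hs\}.
\]
The set $\Omega'$ is convex, and every point of $\Omega$ is within $O(s)$ of it. For each $z\in\Omega'$, Lemma~\ref{lem-patch} gives a similarity $T_z$ with $\err_{T_z}(i)\le\eps s$ on nine tenths of the patch at $z$. We call these indices \emph{good at $z$}.

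\begin{lemma}\label{lem-near}
Fix $K\ge1$ and let $z\in\Omega'$. The following hold, with constants depending on $K$.
\begin{enumerate}
\item If $z'\in\Omega'$ and $|z-z'|\le Ks$, then $T_zT_{z'}^{-1}$ moves $z$ by $O(\eps s)$, and its linear part is within $O(\eps)$ of the identity.
\item If $|x_j-z|\le Ks$, then $|T_zy_j-x_j|=O(s)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $|z-z'|\le cs$, then by~\eqref{eq-typ} the two patches differ in at most a tenth of the size of either one. So at least half of the patch at $z$ is good at both points, and Lemma~\ref{lem-compare} applies. Composing $O(K)$ such steps proves the first part.

For the second part, take $i$ good at $z$. Every ball of radius $c_0s/3$ centered in $\Omega$ contains a sample point, and all radii $r_h$ exceed $c_0s$. Following the segment from $x_i$ to $x_j$, we find a directed path
\[
i=i_0\to i_1\to\dots\to i_t=j
\]
with $t=O(1)$, whose points lie in $B(z,(K+2)s)$.

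Choose $z'\in\Omega'$ at distance $(K+C_0+4)s$ from $z$, and take $l$ good at $z'$. No $i_a$ has an edge to $l$. The constraint $(i_a,i_{a+1},l)$ therefore gives $|y_{i_{a+1}}-y_l|\le2|y_{i_a}-y_l|$. By the first part, $|T_zy_l-x_l|=O(s)$, and so $|T_zy_i-T_zy_l|=O(s)$. Hence $|T_zy_j-T_zy_l|=O(2^ts)=O(s)$, and the claim follows.
\end{proof}

\begin{theorem}\label{thm-upper}
If $(n\log^dn)^{1/(d+1)}\le k=o(n)$, then with high probability
\[
\amb(X)=O\Bigl(\frac{n^{1/d}\log n}{k^{1+1/d}}+\Bigl(\frac kn\Bigr)^{1/d}\Bigr).
\]
In particular, $\amb(X)=o(1)$ with high probability if $(n\log^dn)^{1/(d+1)}\ll k\ll n$.
\end{theorem}
\begin{proof}
The hypothesis says that $ks\ge\log n$, so $\eps/s\le H$. Fix $z_0\in\Omega'$. Given $j$, choose $z\in\Omega'$ within $O(s)$ of $x_j$, and divide the segment from $z_0$ to $z$ into $O(1/s)$ steps of length at most $s$.

By Lemma~\ref{lem-near}, the map $T_{z_0}T_z^{-1}$ is a composition of $O(1/s)$ affine maps. Since $\Omega$ is bounded, each of them is within $O(\eps)$ of the identity as a $(d+1)\times(d+1)$ matrix. Their product is within $(1+O(\eps))^{O(1/s)}-1=O(\eps/s)$ of the identity. As $|T_zy_j-x_j|=O(s)$, we obtain
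\[
|T_{z_0}y_j-x_j|=O(\eps/s+s).
\]
This holds for every $j$ and every realization.
\end{proof}

The local similarities exist for all $k\gg\log n$, so they also describe the realizations below the threshold. We use Reshetnyak's stability theorem~\cite{resh} in the following form. Let $d\ge3$, let $U$ be a bounded convex domain, and let $\Phi_n:U\to\R^d$ be nonconstant $K_n$-quasiregular maps with $K_n\to1$. Then there are M\"obius transformations $g_n$ such that $g_n\circ\Phi_n$ tends to the identity locally uniformly.

\begin{theorem}\label{thm-mobius}
Let $d\ge3$ and $\log n\ll k\ll n$, and let $Q$ be a compact subset of the interior of $\Omega$. With high probability, for every realization $y$ there is a M\"obius transformation $g$ with $\max_{x_j\in Q}|g(y_j)-x_j|=o(1)$.
\end{theorem}
\begin{proof}
It suffices to consider an arbitrary sequence of typical samples and realizations. Let $U\supset Q$ be a convex domain whose closure lies in the interior of $\Omega$. Take a smooth partition of unity $(\chi_a)$ on $U$ with bounded overlap, such that $|\nabla\chi_a|=O(1/s)$ and $\chi_a$ is supported in a ball $B(z_a,s)$ with $z_a\in\Omega'$. Define
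\[
\Phi=\sum_a\chi_a\,T_{z_a}^{-1}.
\]
For $z\in U$ we have $T_z\Phi=\sum_a\chi_aT_zT_{z_a}^{-1}$. By Lemma~\ref{lem-near}, at points of $U$ within $O(s)$ of $z$, this map is $\mathrm{id}+O(\eps s)$ and has derivative $\mathrm{Id}+O(\eps)$. So $\Phi$ is $(1+O(\eps))$-quasiregular, possibly after a reflection. Choose $g$ by the stability theorem.

Let $z=x_j\in Q$. Then $|T_zy_j-z|=O(s)$. By Brouwer's theorem, $T_zy_j=T_z\Phi(x')$ for some $x'$ within $O(s)$ of $z$. Hence $g(y_j)=g(\Phi(x'))=x_j+o(1)$.
\end{proof}

\section{Concluding remarks and extensions}

For every $d\ge2$, all realizations of the $k$NN-graph of a random sample become nearly similar at $k=n^{1/(d+1)}$, up to logarithmic factors. Theorems~\ref{thm-upper} and~\ref{thm-mobius} apply unchanged to any data that include the graph, such as ranked neighbor lists, since more data can only exclude realizations.

Several questions remain. We have not determined the power of $\log n$ at the threshold, and our proofs do not cover $d=1$. Theorem~\ref{thm-upper} says that any realization is a consistent estimate, but it does not give an efficient way to find one. Finally, Theorem~\ref{thm-lower} shows that the constraints alone do not determine the sample. It does not rule out an estimator that uses the randomness of the sample to prefer some realizations over others, and we do not know whether such an estimator can be consistent for all $k\gg\log n$.

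\end{document}
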